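# Berglund–Hübsch–Krawitz mirror symmetry for non-abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Berglund–Hübsch–Henningson–Takahashi mirror symmetry conjecture for all invertible polynomials, in the level-by-level form stated by Ebeling and Gusein-Zade. More generally, we construct a mirror for every subgroup of the group generated by diagonal and permutation symmetries. In general the mirror carries an explicit twist. We determine exactly which permutation groups give untwisted mirror symmetry; the condition is strictly weaker than the parity condition that was conjectured to be necessary. We also obtain mirror symmetry for non-abelian Calabi–Yau orbifolds and for elliptic genera. The method is to apply Krawitz's exchange of monomials and group elements to a folded polynomial attached to each commuting pair of permutations.

## 1. The problem and the results

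### 1.1 Notation

Put $e(t)=\exp(2\pi i t)$. Let
$$f=\sum_{i=1}^n\prod_{j} x_j^{E_{ij}},\qquad \tilde f=\sum_{i=1}^n\prod_j x_j^{E_{ji}},\qquad \det E\neq0,$$
be transposed invertible polynomials. Both are assumed to have an isolated critical point at $0$ and positive weights $w=E^{-1}\mathbf 1$, $\tilde w=E^{-T}\mathbf 1$. By [KS], $f$ is a sum of *blocks* in disjoint variables, each a chain or a loop:
$$x_1^{m_1}x_2+\dots+x_{l-1}^{m_{l-1}}x_l+x_l^{m_l}\quad(l\ge1),\qquad x_1^{m_1}x_2+\dots+x_l^{m_l}x_1\quad(l\ge2).$$
We order the monomials so that $E_{ii}=m_i$.

The groups of diagonal symmetries of $f$ and $\tilde f$ are
$$A=E^{-1}\mathbb Z^n/\mathbb Z^n,\qquad \tilde A=E^{-T}\mathbb Z^n/\mathbb Z^n,$$
where $a$ acts by $\operatorname{diag}(e(a_i))$. They are dual under $\langle a,a'\rangle=a'^TEa\in\mathbb Q/\mathbb Z$. The *dual group* of $G\subset A$ is its annihilator $\tilde G\subset\tilde A$ [BHe, K]. Let $J\in A$ be the class of $w$.

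Let $\Sigma$ be the group of permutation matrices commuting with $E$. It preserves $f$, $\tilde f$ and the pairing. If all $m_i\geq 2$, it contains every permutation preserving $f$. In general the definition only rules out reversing loops whose exponents all equal $1$, as is also done in [EG1].

We write elements of $A\rtimes\Sigma$ as $a\sigma$, and write $\sigma a$ for the permuted vector. Let $o(\sigma)$ and $o(\sigma,\tau)$ be the numbers of orbits on $\{1,\dots,n\}$ of the groups generated by $\sigma$ and by $\sigma,\tau$.

For $g\in A\rtimes\Sigma$ with eigenvalues $e(\theta_i)$, $0\le\theta_i<1$, put $\operatorname{age}g=\sum\theta_i$ and $n_g=\dim\operatorname{Fix}g$. The restriction $f^g=f|_{\operatorname{Fix}g}$ has an isolated critical point. The *sector* of $g$ is
$$\Omega_g=\Omega^{n_g}(\operatorname{Fix}g)\big/\,df^g\wedge\Omega^{n_g-1}(\operatorname{Fix}g),$$
which is $\mathbb C$ when $n_g=0$. It is graded by $\deg x_i=\deg dx_i=w_i$. An element of degree $\ell$ has parity $n_g \bmod 2$ and bidegree
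$$(p,q)=(n_g-\ell+\operatorname{age}g,\ \ell+\operatorname{age}g).$$

Let $\Gamma\subset A\rtimes\Sigma$ be a subgroup with image $S$ in $\Sigma$. A *twist* is a conjugation-invariant function $\chi$ on commuting pairs in $\Gamma$ such that each $\chi(g,\cdot)$ is a character of the centralizer $C_\Gamma(g)$. The *state space* is the following sum over conjugacy classes:
$$H(f,\Gamma,\chi)=\bigoplus_{[g]}\{\omega\in\Omega_g:\ \chi(g,h)\,h^*\omega=\omega\text{ for all }h\in C_\Gamma(g)\}.$$
A *level* is a conjugacy class $C$ of $S$. Let $h^{p,q}_{i,C}(f,\Gamma,\chi)$ be the dimension of the part of bidegree $(p,q)$ and parity $i$ coming from the elements $g$ that lie over $C$.

We omit $\chi$ when $\chi=1$. By Steenbrink's theorem [St], $H(f,\Gamma)$ is the space considered in [EG4]. Its E-function on the level $C$ is
$$\mathcal E_C(f,\Gamma)(t,\bar t)=\sum(-1)^i\,h^{p,q}_{i,C}\;t^{p-n/2}\,\bar t^{\,q-n/2},$$
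and $\mathcal E=\sum_C\mathcal E_C$.

### 1.2 The conjecture and previous results

Krawitz [K] proved that the state spaces of $(f,G)$ and $(\tilde f,\tilde G)$ are mirror to each other for diagonal $G$; see also [EGT]. Chiodo and Ruan [CR] deduced the Calabi–Yau version. The duality of elliptic genera for diagonal groups goes back to Berglund and Henningson [BHe].

Takahashi (see [EG1]), and independently Priddis, Ward and Williams [PWW], proposed that the mirror of $(f,G\rtimes S)$ is $(\tilde f,\tilde G\rtimes S)$. Ebeling and Gusein-Zade found that this needs a hypothesis, and introduced the parity condition

**(PC)** $\quad\dim(\mathbb C^n)^T\equiv n\pmod 2$ for every subgroup $T\subset S$.

**Conjecture** ([EG4, Conjectures 1–3]). *If $S$ satisfies (PC), then on every level*
$$\mathcal E_C(f,G\rtimes S)(t,\bar t)=(-1)^n\,\mathcal E_C(\tilde f,\tilde G\rtimes S)(t^{-1},\bar t).\tag{1}$$
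*The corresponding dualities hold for the reduced orbifold monodromy zeta functions and the reduced orbifold Euler characteristics.*

The last two invariants are determined by the E-function, sector by sector [EG4, §1], so (1) implies all three statements. The best previous results I know are these.

* The Euler characteristic identity was known for loops [EG2], for cyclic $S$ [EG3], and on levels with cyclic centralizer [EG4].
* The zeta function identity was known on the level of an element that generates its own centralizer. Identity (1) was known on the trivial level under extra conditions [EG4].
* Basalaev and Ionov [BI] proved the state space isomorphism under (PC) for $x_1^p+\dots+x_p^p$, with $p$ prime and $G=\langle J\rangle$. Mukai treated one loop of each odd prime length (see [EG4]).
* Clawson, Johnson, Morais, Priddis and White [C+] proved the isomorphism under technical conditions, which they verified for $S$ cyclic of odd prime order.

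Thus even the Euler characteristic identity was open in general. Condition (PC) was also expected to be necessary [EG1], although [BI] found particular pairs with isomorphic state spaces for which it fails.

### 1.3 New results

Let $\Gamma\subset A\rtimes\Sigma$ be any subgroup. Put $G=\Gamma\cap A$, and let $S$ be the image of $\Gamma$ in $\Sigma$. The extension of $S$ by $G$ need not split. For $\sigma\in S$ choose $c_\sigma\in A$ with $c_\sigma\sigma\in\Gamma$. On commuting pairs in $\tilde\Gamma=\tilde G\rtimes S$ define
$$\chi(a'\sigma,b'\tau)=(-1)^{o(\sigma)-o(\sigma,\tau)}\;e\big(\langle c_\tau,\tau a'\rangle-\langle c_\sigma,\sigma b'\rangle\big).\tag{2}$$
This does not depend on the choice of the $c_\sigma$.

**Theorem A.** *The function $\chi$ is a twist. For every level $C$, with $\sigma\in C$,*
$$h^{p,q}_{i,C}(f,\Gamma)=h^{n-p,q}_{i+o(\sigma),C}(\tilde f,\tilde\Gamma,\chi).$$

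**Theorem B.** *For any $f$ and any subgroup $S\subset\Sigma$, the following are equivalent.*

1. *$o(\sigma,\tau)\equiv n\pmod2$ for all commuting $\sigma,\tau\in S$.*
2. *$h^{p,q}_{i,C}(f,G\rtimes S)=h^{n-p,q}_{i+n,C}(\tilde f,\tilde G\rtimes S)$ for every $S$-invariant subgroup $G\subset A$ and all $p,q,i,C$.*
3. *$\mathcal E(f,S)(1,1)=(-1)^n\mathcal E(\tilde f,\tilde A\rtimes S)(1,1)$.*

Call the first condition **(CP)**, for commuting parity. Since (PC) implies (CP), **the Conjecture holds in full**. For $J\in G$, statement 2 gives the bigraded isomorphism between the A-model and B-model state spaces predicted in [PWW].

Condition (CP) is strictly weaker than (PC). Let the quaternion group $Q_8$ act regularly on the variables of $x_1^8+\dots+x_8^8$. Its abelian subgroups have $8$, $4$ or $2$ orbits, while $Q_8$ itself has one. So mirror symmetry holds for every invariant $G$ and on every level, although (PC) fails.

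If $\sum w_i=1$ and $J\in\Gamma$, let $X(f,\Gamma)$ be the quotient stack of $\{f=0\}\setminus\{0\}$ by the group generated by $\Gamma$ and the weighted $\mathbb C^*$.

**Theorem C.** *Suppose $n\ge3$, $\sum w_i=1$, $J\in G\subset \mathrm{SL}_n$, and $S$ preserves $G$ and satisfies (CP). Then the Chen–Ruan Hodge numbers satisfy*
$$h^{p,q}_{CR}\big(X(f,G\rtimes S)\big)=h^{n-2-p,q}_{CR}\big(X(\tilde f,\tilde G\rtimes S)\big).$$

Theorem D in §6 is the analogue of Theorem A for elliptic genera. Our results concern bigraded vector spaces and characters; we make no claim about products.

The proof starts from Krawitz's exchange of monomials and sectors. Following [BHe], we read it as a finite Fourier transform (§2). The new step is to show that this transform commutes with folding by two commuting permutations (§3). Folding is suggested by the covering-torus description of permutation orbifolds [DMVV]. A link between (PC) and the signs by which centralizers act was observed in [BI].

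## 2. Krawitz's exchange as a Fourier transform

Let $u,v$ be positive real variables and let $s=\pm1$. For commuting $g,h\in A\rtimes\Sigma$ put
$$\Phi_f(g,h;u,v,s)=s^{n_g}\,u^{\operatorname{age}g-(n-n_g)/2}\sum_\ell \operatorname{tr}(h^*|\Omega_{g,\ell})\,v^{\ell-n_g/2}.$$
Put $\Phi_f(g,h)=0$ if $gh\ne hg$. Averaging over centralizers gives
$$\frac1{|\Gamma|}\sum_{g\text{ over }C}\ \sum_{h\in C_\Gamma(g)}\chi(g,h)\Phi_f(g,h)=\sum_{p,q,i} h^{p,q}_{i,C}(f,\Gamma,\chi)\,s^i\,u^{(p+q-n)/2}\,v^{(q-p)/2}.\tag{3}$$
Thus replacing $p$ by $n-p$ amounts to exchanging $u$ and $v$.

Diagonalize $g$, $h$ and the weights simultaneously. Write the eigenvalues of $g$ and $h$ as $e(\theta_i)$ and $e(\varphi_i)$, with $0\le\theta_i<1$. The Koszul complex $(\Omega^\bullet(\operatorname{Fix}g),df^g\wedge)$ resolves $\Omega_g$, and $df^g$ is invariant of degree $1$. Hence
$$\Phi_f(g,h)=\prod_{\theta_i\ne0}u^{\theta_i-1/2}\ \prod_{\theta_i=0}s\,v^{-1/2}\,\frac{e(\varphi_i)v^{w_i}-v}{1-e(\varphi_i)v^{w_i}}.\tag{4}$$

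The next proposition is Krawitz's unprojected mirror theorem [K] in character form. We include a proof because we need the parity and we allow exponents equal to $1$.

**Proposition 1.** *For $a,b\in A$,*
$$\Phi_f(a,b;u,v,s)=\frac{s^n}{|A|}\sum_{a',b'\in\tilde A}e\big(\langle b,a'\rangle-\langle a,b'\rangle\big)\,\Phi_{\tilde f}(a',b';v,u,s).$$

*Proof.* Both sides are multiplicative over blocks, so let $f$ be a single block. We work with series in rational powers of $u,v$ over the group ring of $A\times\tilde A$, whose generators we write as $[a]$ and $[a']$.

Say that a vector in $\Omega_a$ has *charge* $a'$ if each $b\in A$ acts on it by $e(\langle b,a'\rangle)$. Record such a vector of degree $\ell$ by the term
$$s^{n_a}[a][a']\,u^{\operatorname{age}a-(n-n_a)/2}\,v^{\ell-n_a/2}.$$
Let $U$ be the sum of these terms over a homogeneous eigenbasis of $\bigoplus_{a\in A}\Omega_a$. Define $\tilde U$ from $\tilde f$ in the same way, with $u$ and $v$ exchanged; there $a'$ is the sector and $a$ is the charge.

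We obtain $\Phi_f(a,b)$ from the coefficient of $[a]$ in $U$ by substituting $[a']\mapsto e(\langle b,a'\rangle)$, and likewise for $\tilde f$. By Fourier inversion on $A$, it therefore suffices to prove $U=s^n\tilde U$.

With $\epsilon_i$ the standard basis vectors, put
$$X_i=[E^{-T}\epsilon_i]\,v^{w_i},\qquad Y_i=[E^{-1}\epsilon_i]\,u^{\tilde w_i}.$$
Each monomial of $f$ takes the value $v$ at $X$, and each monomial of $\tilde f$ takes the value $u$ at $Y$. If $\theta\in[0,1)^n$ represents $a\in A$, then $[a]u^{\operatorname{age}a}=Y^{E\theta}$. This is the exchange of group elements and monomials. Define
$$N_k=u^{-k/2}\sum_{a:\ n_a=n-k}[a]u^{\operatorname{age}a},\qquad \tilde Q_k=u^{-k/2}\prod_{i\le k}\frac{Y_i-u}{1-Y_i},\qquad Q_l=v^{-l/2}\prod_{i>n-l}\frac{X_i-v}{1-X_i},$$
and define $\tilde N_l$ like $N_l$, using $\tilde A$ and $v$.

A diagonal symmetry of $f$ that fixes a variable also fixes the next one. The same holds for $\tilde f$ with the order reversed. So (4) gives
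$$U=\sum_k s^{n-k}N_kQ_{n-k},\qquad \tilde U=\sum_l s^{n-l}\tilde N_l\tilde Q_{n-l}.$$

*Chains.* Solving $E\theta=\beta$ from the bottom shows that the symmetries moving exactly $x_1,\dots,x_k$ correspond to the integer vectors $\beta$ with
$$1\le\beta_i\le m_i\ \ (i<k),\qquad 1\le\beta_k<m_k,\qquad \beta_i=0\ \ (i>k).$$
Sum the geometric series, using $Y_1^{m_1}=u$ and $Y_{i-1}Y_i^{m_i}=u$. We get $N_0=\tilde Q_0$, $N_1=\tilde Q_1$, and for $k\geq2$,
$$N_k=\tilde Q_{k-2}\,\frac{(1-u)(Y_{k-1}Y_k-u)}{u(1-Y_{k-1})(1-Y_k)}=\tilde Q_k-\tilde Q_{k-2}.$$
Thus $\tilde Q_k=N_k+N_{k-2}+\cdots$, and symmetrically $Q_l=\tilde N_l+\tilde N_{l-2}+\cdots$. Hence
$$U=\sum s^lN_k\tilde N_l,\qquad \tilde U=\sum s^kN_k\tilde N_l,$$
both sums being over $k+l\le n$ with $k+l\equiv n\pmod2$. So $U=s^n\tilde U$.

*Loops.* Every $a\ne0$ moves all the variables. The map $\theta\mapsto E\theta$ embeds $A\setminus\{0\}$ in the box $1\le\beta_i\le m_i$. Since $|A|=\prod m_i-(-1)^n$, it is onto for odd $n$ and misses two points for even $n$. These two points are $E(1,0,1,0,\dots)^T$ and $E(0,1,0,1,\dots)^T$, and each has $Y^\beta=u^{n/2}$.

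From $Y_{i-1}-u=Y_{i-1}(1-Y_i^{m_i})$ we get $\tilde Q_n=u^{-n/2}\prod_i(Y_i+\dots+Y_i^{m_i})$. Therefore $\tilde Q_n=N_n+\delta$, where $\delta=1+(-1)^n$. Symmetrically $Q_n=\tilde N_n+\delta$. Since $s^n\delta=\delta$,
$$U=N_n+s^n\tilde N_n+\delta=s^n\tilde U.\qquad\blacksquare$$

## 3. Folding

Fix commuting $\sigma,\tau\in\Sigma$. For $\mathbf x=(a,b)\in A^2$ and $\mathbf y=(a',b')\in\tilde A^2$ put
$$[\mathbf x,\mathbf y]=\langle b,\tau a'\rangle-\langle a,\sigma b'\rangle.$$
This is a perfect pairing. The central result of the paper is the following identity.

**Proposition 2.** *For all $\mathbf x=(a,b)\in A^2$,*
$$\Phi_f(a\sigma,b\tau;u,v,s)=\frac{(-1)^{o(\sigma)-o(\sigma,\tau)}s^{o(\sigma)}}{|A|}\sum_{\mathbf y\in\tilde A^2}e([\mathbf x,\mathbf y])\,\Phi_{\tilde f}(a'\sigma,b'\tau;v,u,s).\tag{5}$$

The proof occupies this section.

### 3.1 The folded polynomial

Let $\Pi$ be the permutation group generated by $\sigma$ and $\tau$. Both sides of (5) are products over the $\Pi$-orbits of blocks. So we may assume that $\Pi$ is transitive on blocks.

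Then $\Pi$ acts freely on the variables. Indeed, its elements commute with the injective successor map $x_i\mapsto x_{i+1}$ of the blocks. So an element that fixes one variable fixes that block pointwise. Since $\Pi$ is abelian and transitive on blocks, it then fixes every variable.

Let $k$ be the order of $\sigma$, and let $|\Pi|=kd$. Then $\tau^d=\sigma^j$ for some $0\le j<k$. The relations $\sigma^k=1$ and $\tau^d=\sigma^j$ present the abelian group $\Pi$. Put $r=o(\sigma,\tau)$, so that $n=kdr$ and $o(\sigma)=dr$.

Let $\iota:\mathbb Z^r\to\mathbb Z^n$ be the inclusion of the vectors constant on orbits. Let $\nu=\iota^T$ be summation over orbits. Define the $r\times r$ matrix $\bar E$ by $E\iota=\iota\bar E$. Then $\bar E=\nu E\iota/kd$, and applying the same formula to $E^T$ gives
$$E^T\iota=\iota\bar E^T,\qquad \nu E=\bar E\nu.$$

The matrix $\bar E$ is the exponent matrix of the *folded polynomial* $\bar f=(kd)^{-1}f\circ\iota$. If the blocks are chains, $\bar f$ is a copy of one of them. If they are loops, $\bar f$ is the quotient of one of them by a group of rotations. This is a loop, or $x^{m_1+1}$ when $r=1$.

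The transpose of $\bar f$ is the folding of $\tilde f$. Up to a scalar, both are restrictions to the fixed space of $\Pi$, so they have isolated critical points and inherit their positive weights. Proposition 1 therefore applies to $\bar f$.

Let $\bar A$ be the diagonal group of $\bar f$, and let $\bar A'$ be that of its transpose. The displayed relations show three things:

* $\iota$ identifies $\bar A$ with $A^\Pi$, and $\bar A'$ with $\tilde A^\Pi$;
* $\nu:A\to\bar A$ is onto, because $\nu E^{-1}=\bar E^{-1}\nu$ and $\nu\mathbb Z^n=\mathbb Z^r$;
* $\langle\xi,\iota\alpha'\rangle=\langle\nu\xi,\alpha'\rangle$ for $\xi\in A$ and $\alpha'\in\bar A'$.

### 3.2 Folding commuting pairs

The elements $g=a\sigma$ and $h=b\tau$ commute exactly when $(a,b)$ lies in
$$Z=\{(a,b)\in A^2:\ (1-\tau)a=(1-\sigma)b\}.$$
Write $\sigma^{[m]}=1+\sigma+\dots+\sigma^{m-1}$, with $\sigma^{[0]}=0$. For $(a,b)\in Z$, the elements $g^k$ and $h^dg^{-j}$ are diagonal and commute with $g$ and $h$. So they are $\Pi$-invariant, and we can write
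$$g^k=\sigma^{[k]}a=\iota\alpha,\qquad h^dg^{-j}=\tau^{[d]}b-\sigma^{[j]}a=\iota\beta.$$
This defines a homomorphism $\pi:Z\to\bar A^2$, $(a,b)\mapsto(\alpha,\beta)$. Define $\tilde\pi:\tilde Z\to\bar A'^2$ in the same way. On the folded groups we use the pairing of Proposition 1,
$$[(\alpha,\beta),(\alpha',\beta')]=\langle\beta,\alpha'\rangle-\langle\alpha,\beta'\rangle.$$

**Lemma 3.**

1. *The maps $\pi$ and $\tilde\pi$ are onto, with kernels of order $|A|/|\bar A|$.*
2. *The annihilator of $\ker\tilde\pi$ in $A^2$ is $Z$.*
3. *$[\mathbf x,\mathbf y]=[\pi\mathbf x,\tilde\pi\mathbf y]$ for $\mathbf x\in Z$ and $\mathbf y\in\tilde Z$.*

*Proof.* (1) Put $\partial\xi=((1-\sigma)\xi,(1-\tau)\xi)$. It describes the conjugate of the pair $(\sigma,\tau)$ by $\xi$, so $\partial A\subset\ker\pi$.

Conversely, suppose $\pi\mathbf x=0$. Then $\sigma\mapsto g$, $\tau\mapsto h$ is a representation of $\Pi$ that permutes the coordinate lines freely. Choose one coordinate vector in each orbit and translate it by this representation. This gives a rescaled coordinate basis in which $g$ and $h$ are permutation matrices. Thus $\mathbf x=\partial\xi$ for some $\xi\in(\mathbb Q/\mathbb Z)^n$.

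Since $\partial E\xi=E\mathbf x=0$, the vector $E\xi$ is $\Pi$-invariant. As $\bar E$ is onto on $(\mathbb Q/\mathbb Z)^r$, we have $E\xi=\iota\bar E\eta$ for some $\eta$. Then $\xi-\iota\eta\in A$ and $\mathbf x=\partial(\xi-\iota\eta)$. Hence $\ker\pi=\partial A\cong A/A^\Pi$.

For $\xi,\eta\in A$ put
$$\mathbf x(\xi,\eta)=\big(\tau^{[d]}\xi,\ \sigma^{[j]}\xi+\sigma^{[k]}\eta\big).$$
This lies in $Z$, because $\tau^d=\sigma^j$ and $\sigma^k=1$. Since $\sigma^{[k]}\tau^{[d]}=\iota\nu$, we have $\pi\,\mathbf x(\xi,\eta)=(\nu\xi,\nu\eta)$. So $\pi$ is onto. The same arguments apply to $\tilde\pi$.

(2) Invariance of $\langle\,,\rangle$ gives
$$[\mathbf x,\partial\xi']=\langle(1-\tau)a-(1-\sigma)b,\ \sigma\tau\xi'\rangle.$$
This vanishes for all $\xi'\in\tilde A$ exactly when $\mathbf x\in Z$.

(3) Similarly $[\partial\xi,\mathbf y]=\langle\xi,(1-\sigma)b'-(1-\tau)a'\rangle=0$ for $\mathbf y\in\tilde Z$. So it suffices to take $\mathbf x=\mathbf x(\xi,\eta)$. The adjoint of $\sigma^{[m]}$ is $\sigma^{1-m}\sigma^{[m]}$, and likewise for $\tau$. Writing $\tilde\pi\mathbf y=(\alpha',\beta')$ and using $\sigma^{-j}=\tau^{-d}$, we get
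$$\begin{aligned}[\mathbf x(\xi,\eta),\mathbf y]&=\langle\eta,\ \tau\sigma^{[k]}a'\rangle-\langle\xi,\ \sigma\tau^{1-d}(\tau^{[d]}b'-\sigma^{[j]}a')\rangle\\&=\langle\eta,\iota\alpha'\rangle-\langle\xi,\iota\beta'\rangle\\&=\langle\nu\eta,\alpha'\rangle-\langle\nu\xi,\beta'\rangle.\qquad\blacksquare\end{aligned}$$

**Corollary 4.** *Let $F$ on $\bar A^2$ and $\tilde F$ on $\bar A'^2$ be functions such that, for a constant $\varepsilon$,*
$$F(\bar{\mathbf x})=\frac{\varepsilon}{|\bar A|}\sum_{\bar{\mathbf y}}e([\bar{\mathbf x},\bar{\mathbf y}])\tilde F(\bar{\mathbf y}).$$
*Extend $F\circ\pi$ and $\tilde F\circ\tilde\pi$ by zero to $A^2$ and $\tilde A^2$. Then*
$$(F\circ\pi)(\mathbf x)=\frac{\varepsilon}{|A|}\sum_{\mathbf y\in\tilde A^2}e([\mathbf x,\mathbf y])\,(\tilde F\circ\tilde\pi)(\mathbf y).$$

*Proof.* If $\mathbf x\notin Z$, the sum over each coset of $\ker\tilde\pi$ vanishes by part 2 of Lemma 3. If $\mathbf x\in Z$, use parts 1 and 3. ∎

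### 3.3 Folding traces

Let $(a,b)\in Z$, with $g,h,\alpha,\beta$ as above. Consider the span of the coordinate vectors in one $\Pi$-orbit $O$, as a representation of $\mathbb Z^2$ through $(g,h)$. It is induced from the character $(e(\alpha_O),e(\beta_O))$ of the lattice spanned by $(k,0)$ and $(-j,d)$. Hence the joint eigenvalues $(e(\theta),e(\varphi))$ run once through the $kd$ solutions of
$$k\theta=\alpha_O,\qquad d\varphi-j\theta=\beta_O\qquad\text{in }\mathbb Q/\mathbb Z.\tag{6}$$

We compute the contribution of $O$ to (4). Take $0\le\alpha_O<1$. The values of $\theta$ are $(\alpha_O+l)/k$ for $0\le l<k$, each occurring $d$ times.

If $\alpha_O\ne0$, no $\theta$ vanishes, and the contribution is $u^{d(\alpha_O-1/2)}$.

If $\alpha_O=0$, the powers of $u$ cancel. For $\theta=0$, the number $e(\varphi)$ runs through the $d$-th roots of $e(\beta_O)$. The contribution is therefore
$$(-1)^{d-1}s^d\,v^{-d/2}\,\frac{e(\beta_O)v^{dw_O}-v^d}{1-e(\beta_O)v^{dw_O}}.$$

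Comparing with (4) for $\bar f$, we obtain
$$\Phi_f(a\sigma,b\tau;u,v,s)=\Phi_{\bar f}(\alpha,\beta;u^d,v^d,s'),\qquad s'=(-1)^{d-1}s^d.\tag{7}$$
The same holds for $\tilde f$. Now apply Proposition 1 to $\bar f$ at $(u^d,v^d,s')$, and then apply Corollary 4 with
$$\varepsilon=(s')^r=(-1)^{dr-r}s^{dr}=(-1)^{o(\sigma)-o(\sigma,\tau)}s^{o(\sigma)}.$$
This proves Proposition 2. ∎

## 4. Proofs of Theorems A and B

**Proof of Theorem A.** We first check that (2) is a twist. Its first factor is the sign of the permutation that $\tau$ induces on the cycles of $\sigma$. This is conjugation-invariant and multiplicative in $\tau$.

For the second factor, note that $c_{\sigma\tau}\equiv c_\sigma+\sigma c_\tau\pmod G$. It follows that $\kappa(a'\sigma,b'\tau)=e(\langle c_\sigma,\sigma b'\rangle)$ is a $2$-cocycle on $\tilde\Gamma$. The second factor is $\kappa(h,g)/\kappa(g,h)$, a commutator of lifts in the corresponding central extension. So it too is conjugation-invariant and multiplicative on centralizers.

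Now sum (5) over $\mathbf x\in(c_\sigma,c_\tau)+G^2$. Since $G$ is $S$-invariant,
$$\sum_{\mathbf x}e([\mathbf x,\mathbf y])=\begin{cases}|G|^2\,e\big(\langle c_\tau,\tau a'\rangle-\langle c_\sigma,\sigma b'\rangle\big)&\text{if }\mathbf y\in\tilde G^2,\\0&\text{otherwise.}\end{cases}$$
Next sum over $\sigma\in C$ and $\tau\in C_S(\sigma)$, and divide by $|\Gamma|=|G||S|$. Since $|A|=|G||\tilde G|$, we obtain
$$\frac1{|\Gamma|}\sum_{\substack{g,h\in\Gamma,\ gh=hg\\ g\text{ over }C}}\Phi_f(g,h;u,v,s)=\frac{s^{o(\sigma)}}{|\tilde\Gamma|}\sum_{\substack{g,h\in\tilde\Gamma,\ gh=hg\\ g\text{ over }C}}\chi(g,h)\,\Phi_{\tilde f}(g,h;v,u,s).$$
This holds for both $s=1$ and $s=-1$. Comparing coefficients by means of (3) proves the theorem. ∎

**Proof of Theorem B.** Assume statement 1. For $\Gamma=G\rtimes S$ take $c_\sigma=0$. Since $o(\sigma)=o(\sigma,1)\equiv n\pmod 2$, we have $\chi=1$, and Theorem A gives statement 2. Taking $G=0$ in statement 2 gives statement 3.

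Assume statement 3, and put $u=v=1$, $s=-1$. Then $s'=-1$ in (7), so
$$\Phi_f(\sigma,\tau)=(-1)^{o(\sigma,\tau)}\mu(\sigma,\tau).$$
Here $\mu(\sigma,\tau)\geq1$ is the Milnor number of $f$ restricted to the common fixed space of $\sigma$ and $\tau$. By (5) with $\mathbf x=0$,
$$\frac1{|A|}\sum_{\mathbf y}\Phi_{\tilde f}(a'\sigma,b'\tau)=\mu(\sigma,\tau).$$
Summing over commuting pairs in $S$ gives
$$\mathcal E(f,S)(1,1)=\frac1{|S|}\sum(-1)^{o(\sigma,\tau)}\mu(\sigma,\tau),\qquad \mathcal E(\tilde f,\tilde A\rtimes S)(1,1)=\frac1{|S|}\sum\mu(\sigma,\tau).$$
All $\mu(\sigma,\tau)$ are positive, so statement 3 forces every sign to equal $(-1)^n$. This is statement 1. ∎

## 5. Calabi–Yau orbifolds

We need the Landau–Ginzburg/Calabi–Yau correspondence for non-abelian groups. Chiodo and Ruan [CR] proved it for diagonal groups, and we adapt their counting argument. Mukai [M] studied the non-abelian case for quintics.

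**Proposition 5.** *If $\sum w_i=1$ and $J\in\Gamma\subset A\rtimes\Sigma$, then*
$$h^{p,q}_{CR}(X(f,\Gamma))=\dim H^{p+1,q+1}(f,\Gamma).$$

*Proof.* Let $D$ be the order of $J$. Put $J^t=\operatorname{diag}(e(w_it))$ for $t\in\mathbb C/D\mathbb Z$. These elements are central in $K=\{gJ^t:g\in\Gamma\}$. The element $\gamma=gJ^t$ multiplies $f$ by $e(t)$, and it lies in $\Gamma$ exactly when $t\in\mathbb Z$. It can have a nonzero fixed vector only for real $t$.

Let $X_\gamma$ be the locus $f=0$ in the weighted projective space $\mathbb P(\operatorname{Fix}\gamma)$. The Chen–Ruan cohomology is the sum of the spaces $H^*(X_\gamma)^{C_\Gamma(\gamma)}$ over the conjugacy classes of $K$, each shifted by the age of $\gamma$ on the tangent space of the orbifold.

The element $\gamma$ acts by $e(t)$ on the normal line to $\{f=0\}$, and trivially along the $\mathbb C^*$-orbit. So, writing $\{\cdot\}$ for the fractional part, the shift is
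$$\lambda(t)=\operatorname{age}(gJ^t)-\{t\}=\sum_i\{\theta_i+w_it\}-\{t\},$$
where the $e(\theta_i)$ are the eigenvalues of $g$ in a homogeneous eigenbasis.

Both Hodge polynomials have the form $|\Gamma|^{-1}\sum_\gamma\sum_{h\in C_\Gamma(\gamma)}(\text{graded trace of }h)$. Here $\gamma$ runs over $K$ for the orbifold, and over $\Gamma$ for $H(f,\Gamma)$. In the second case we may replace $\Omega_\gamma$ by its $J$-invariant part, which is the part of integral degree.

Each $\gamma$ equals $gJ^t$ in exactly $D$ ways, and $C_\Gamma(\gamma)=C_\Gamma(g)$. It therefore suffices to fix commuting $g,h\in\Gamma$ and match the two sums of traces over $t\in\mathbb R/D\mathbb Z$. Put $N=n_\gamma$. There are three cases.

* If $t\notin\mathbb Z$, then $f$ vanishes on $\operatorname{Fix}\gamma$. The cohomology of $X_\gamma$ consists of $N$ powers of the hyperplane class.
* If $t\in\mathbb Z$ and $N\ge1$, it consists of $N-1$ such powers and the primitive part. The Griffiths–Steenbrink residue isomorphism [St] identifies $H_{\rm prim}^{N-1-\ell,\ell-1}(X_\gamma)$ with $\Omega_{\gamma,\ell}$ for $\ell\in\mathbb Z$, compatibly with linear symmetries. (Both vanish for $N=1$.) So the primitive part matches the sector of $\gamma$, with the required shift by $(1,1)$.
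* If $t\in\mathbb Z$ and $N=0$, then $X_\gamma$ is empty. The sector of $\gamma$ is a line, of bidegree $(\lambda(t)-1,\lambda(t)-1)$ after subtracting $(1,1)$.

It remains to match the hyperplane classes with the lines of the third case. The element $h$ acts trivially on all of them.

Since $\sum w_i=1$, the function $\lambda$ is a periodic, right-continuous step function. At $t$ it drops by $N$ if $t\notin\mathbb Z$, and by $N-1$ if $t\in\mathbb Z$. So the hyperplane classes of shifted bidegree $(c,c)$ correspond to the downward crossings of the interval $[c,c+1]$ by $\lambda$. The lines of bidegree $(c,c)$ correspond to the upward crossings. Over one period these numbers are equal. ∎

**Proof of Theorem C.** We have $\sum\tilde w_i=\sum w_i=1$. The element $\tilde J\in\tilde A$ given by $\tilde w$ satisfies $\langle a,\tilde J\rangle=\sum a_i$, so $G\subset\mathrm{SL}_n$ gives $\tilde J\in\tilde G$. Apply Proposition 5 to both sides and use Theorem B. ∎

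**Example.** The twist accounts for the failure of the untwisted rule. Take the Fermat quintic, $G=\langle J\rangle$, and $S$ generated by $(12)(34)$ and $(13)(24)$.

Each involution has trace $5$ on the $101$-dimensional space $H^{2,1}$ of the quintic. So the trivial level contributes $(1,29)$ to $(h^{1,1},h^{2,1})$. An involution fixes a line and a plane quintic curve. The group $S$ acts on the six holomorphic differentials of that curve with two invariant and four anti-invariant vectors. So each of the three other levels contributes $(2,2)$ without the sign twist, and $(0,4)$ with it.

Thus $X(f,G\rtimes S)$ has Hodge numbers $(7,35)$. By Theorem A, the untwisted dual has $(41,1)$, and the twisted dual has the mirror values $(35,7)$.

## 6. Elliptic genera

In this section assume that all $m_i\ge2$. Let $\vartheta(U)=\vartheta(U;\rho)$ be the odd Jacobi theta function, so that
$$\vartheta(U+1)=-\vartheta(U),\qquad \vartheta(U+\rho)=-e(-U-\rho/2)\,\vartheta(U).$$
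Put $\psi(U)=\vartheta(U-z)/\vartheta(U)$. Then $\psi(U+1)=\psi(U)$ and $\psi(U+\rho)=e(z)\psi(U)$.

For commuting $g,h$, with eigenvalues as in (4), define
$$\Psi_f(g,h;z,\rho)=\prod_i e(-\theta_iz)\,\psi(w_iz+\theta_i\rho+\varphi_i).$$
This depends only on $\theta_i$ and $\varphi_i$ modulo $1$. Define $\mathrm{Ell}_C(f,\Gamma,\chi)$ by the left side of (3), with $\Psi$ in place of $\Phi$. Up to an overall sign, $\mathrm{Ell}=\sum_C\mathrm{Ell}_C$ is the usual orbifold elliptic genus, as in [BHe].

**Theorem D.** *In the setting of Theorem A, with all $m_i\geq2$,*
$$\mathrm{Ell}_C(f,\Gamma)(z,\rho)=(-1)^{o(\sigma)}\,\mathrm{Ell}_C(\tilde f,\tilde\Gamma,\chi)(-z,\rho).$$
*If $S$ satisfies (CP), then $\mathrm{Ell}(f,G\rtimes S)=(-1)^n\,\mathrm{Ell}(\tilde f,\tilde G\rtimes S)$.*

*Proof.* We prove the analogues of Proposition 1 and of (7).

*Step 1: diagonal pairs.* Let $f$ be a single block and $\sigma=\tau=1$. We give a residue proof of the identity (compare [BHe])
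$$\Psi_{\tilde f}(\mathbf y;-z,\rho)=\frac{(-1)^n}{|A|}\sum_{\mathbf x\in A^2}e(-[\mathbf x,\mathbf y])\,\Psi_f(\mathbf x;z,\rho).\tag{8}$$
Both sides are meromorphic in $z$, so we may assume that $z$ is not a torsion point of $T=\mathbb C/(\mathbb Z+\mathbb Z\rho)$.

Choose rational lifts of $\mathbf y=(a',b')$, and put $V=\tilde wz-a'\rho-b'$. Write $W_i=(EU)_i-z$ and consider
$$\omega=e(-a'^TEU)\prod_{i}\psi(U_i)\,\frac{\vartheta'(0)\,\vartheta(W_i+V_i)}{\vartheta(W_i)\,\vartheta(V_i)}\ dU_1\wedge\dots\wedge dU_n.$$
This form is invariant under $U_l\mapsto U_l+1$. Under $U_l\mapsto U_l+\rho$ it is multiplied by $e\big(z-(E^Ta')_l\,\rho-(E^TV)_l\big)=1$. So it is a meromorphic form on $T^n$. Its polar divisor is at most $\sum D_i$, where
$$D_i=\{U_i=0\}+\{W_{i-1}=0\}\qquad(\text{indices modulo }n).$$

At a point of $\bigcap D_i$, let $I=\{i:U_i=0\}$. Suppose first that $I$ is nonempty and proper. The equations $W_{i-1}=0$ for $i\notin I$ show successively that every coordinate following an element of $I$ is an integer multiple of $z$. For a chain this excludes $m_nU_n=z$, so $1\in I$. Thus for both types of block the point is determined by $I$, and all its coordinates are integer multiples of $z$.

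For $i\in I$ we have $W_{i-1}=m_{i-1}U_{i-1}-z\ne0$, because $m_{i-1}\ge2$. So exactly one branch of each $D_i$ passes through the point. These branches are linear with isolated intersection, hence transversal. Some $i\in I$ has $i+1\notin I$. Then $U_{i+1}=z$, so $\psi(U_{i+1})=0$ and the residue vanishes.

The remaining points are $U=0$ and the points $U=wz+a\rho+b$ with $\mathbf x=(a,b)\in A^2$. Put $c=e(-z\sum a_i')$. The residue at $0$ is
$$\prod_i\frac{\vartheta(V_i-z)}{\vartheta(V_i)}=c\,\Psi_{\tilde f}(\mathbf y;-z,\rho).$$
The residue at $U=wz+a\rho+b$ is
$$\frac{(-1)^{n-1}}{\det E}\,e(-a'^TEU-V^TEa)\prod_i\psi(U_i)=\frac{(-1)^{n-1}c}{|A|}\,e(-[\mathbf x,\mathbf y])\,\Psi_f(\mathbf x;z,\rho).$$
The sign comes from the cyclic shift of the $W_i$. By the global residue theorem [GH, Ch. 5], the residues sum to zero. This is (8).

*Step 2: folding.* In the situation of §3.3, put $\rho'=(d\rho+j)/k$. For an orbit $O$, choose real representatives of the solutions of (6), and set
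$$R(U)=\frac{\prod_{(\theta,\varphi)}\vartheta(U+\theta\rho+\varphi;\rho)}{\vartheta(dU+\alpha_O\rho'+\beta_O;\rho')}.$$
Since $d(\theta\rho+\varphi)=k\theta\rho'+(d\varphi-j\theta)$, the numerator and denominator have the same simple zeros. So $R$ is entire.

Put $\gamma=d\alpha_O-\sum\theta\in\mathbb R$. The transformation rules give $R(U+1)=\pm R(U)$ and $|R(U+\rho)|=|e(\gamma\rho)R(U)|$. Hence $e(-\gamma U)R(U)$ is bounded, and therefore constant. Thus $R(U-z)/R(U)=e(-\gamma z)$. Taking $U=w_Oz$ and multiplying over the orbits gives
$$\Psi_f(a\sigma,b\tau;z,\rho)=\Psi_{\bar f}(\alpha,\beta;dz,\rho').$$

*Step 3: conclusion.* Invert (8) for $\bar f$ at $(dz,\rho')$, and apply Corollary 4 with $\varepsilon=(-1)^r$. Multiplying over the orbits of blocks gives (5) for $\Psi$, with prefactor $(-1)^{o(\sigma,\tau)}/|A|$ and with $z\mapsto-z$ in place of the exchange of $u$ and $v$. Summing as in §4 proves the first assertion.

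The second follows because the untwisted genus is even in $z$: we have $\Psi(g^{-1},h^{-1};-z,\rho)=\Psi(g,h;z,\rho)$. ∎
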